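\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\uloc}{L^1_{\rm uloc}}

\title{A short proof of the existence of solutions to nonlinear\\ parabolic equations with singular initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence theorems of Ishige, Kawakami, and Okabe
(arXiv:2101.06581) for nonlinear parabolic integral equations with sign-changing kernels
and singular initial data. All four cases follow from one criterion.
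The solution is obtained from a pointwise bound on the nonlinear term by weak-$*$ compactness,
with no smoothing of the nonlinearity, no semigroup property, and no parabolic regularity theory.
We also correct three points in the original statements and show by examples that the corrections are necessary.
\end{abstract}

\section{Introduction}

Fix integers $N\ge1$ and $\ell,m\ge0$ and real numbers $\{a_\alpha\}$.
This paper concerns the integral equation
\begin{equation}\tag{I}
\begin{split}
u(x,t)&=\int_{\R^N}G(x,y,t)\phi(y)\,dy\\
&\quad+\sum_{|\alpha|=\ell}a_\alpha\int_0^t\!\int_{\R^N}\partial_x^\alpha G(x,y,t-s)
F\bigl(y,s,u(y,s),\dots,\nabla^mu(y,s)\bigr)\,dy\,ds.
\end{split}
\end{equation}
It is the mild form of the Cauchy problem for
$\partial_tu+\mathcal Lu=\sum a_\alpha\partial_x^\alpha F(x,t,u,\dots,\nabla^mu)$,
where $\mathcal L$ may be of fractional or higher order. Our standing hypothesis on $G$ is the following.
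\begin{itemize}
\item[(G)] For some $T_*\in(0,\infty]$, $d>\ell+m$, and $L,C_G>0$, we have
$G\in C^{\ell+m}(\R^{2N}\times(0,T_*))$ and
\[
|\nabla_x^jG(x,y,t)|\le C_G\,t^{-\frac{N+j}d}\bigl(1+t^{-\frac1d}|x-y|\bigr)^{-N-L-j},
\qquad 0\le j\le\ell+m.
\]
\end{itemize}

The model case is
\begin{equation}\tag{S}
\partial_tu+(-\Delta)^{\frac d2}u=|u|^p,\qquad u(\cdot,0)=\phi .
\end{equation}
For $d=2$, its study with singular data goes back to Weissler \cite{W}, Baras and Pierre \cite{BP},
and Kozono and Yamazaki \cite{KY}.
Robinson and Sier\.z\k{e}ga \cite{RS} built supersolutions by applying the heat semigroup to a convex function of $\phi$.
With this method Hisa and Ishige \cite{HI} found the strongest admissible singularity of $\phi$ for $0<d\le2$.
When $d>2$ the kernel changes sign and has to be majorized \cite{GP}.
Ishige, Kawakami, and Okabe \cite{IKO1} used a fractional heat kernel as a majorant for $d=4,6,\dots$.
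Larger classes of data for particular equations are treated in \cite{DP,Z}.

Subsequently, Ishige, Kawakami, and Okabe \cite{IKO2} proved existence theorems for equation~(I) with merely continuous $F$.
They truncate and mollify $F$, solve the regularized equation by iteration, and continue its solution by the semigroup property.
They then construct a family of supersolutions in each of four cases and pass to the limit by H\"older estimates and the Arzel\`a--Ascoli theorem.
We know of no other proof in this generality, and our aim is to give a simpler one.
Numbered references to \cite{IKO2} are to the version of January 2021.

We fix some notation. Set
\[
[S(t)\phi](x):=\int_{\R^N}G(x,y,t)\phi(y)\,dy,\qquad
[g]_\sigma:=\sup_{x\in\R^N}\frac1{|B(x,\sigma)|}\int_{B(x,\sigma)}|g(y)|\,dy.
\]
We write $g\in\uloc$ if $[g]_1<\infty$. By a covering argument, $[g]_\sigma$ is then bounded for $\sigma$ away from $0$.
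The Morrey norm is $\|g\|_{\mathcal M_{r,q}}:=\sup_{\sigma>0}\sigma^{N/r}[|g|^q]_\sigma^{1/q}$.
The letter $C$ denotes positive constants independent of $T$ and $\phi$, and $X\asymp Y$ means $C^{-1}Y\le X\le CY$.

\begin{definition}\label{def}
Let $0<T\le T_*$. A function $u$ is a \emph{solution to {\rm(I)} in $\R^N\times[0,T)$} if it satisfies (I) in $\R^N\times(0,T)$
and $u,\nabla u,\dots,\nabla^mu$ are bounded and continuous in $\R^N\times(\tau,T)$ for each $\tau\in(0,T)$.
\end{definition}

The first theorem provides an explicit majorant. It contains \cite[Theorem~1.1]{IKO2}.

\begin{theorem}\label{T1}
Assume {\rm(G)}, let $0<\theta\le L$, and set $K_t(x):=t^{-\frac Nd}(1+t^{-\frac1d}|x|)^{-N-\theta}$. Then
\begin{itemize}
\item[{\rm(a)}] $|\nabla_x^jG(x,y,t)|\le Ct^{-\frac jd}K_t(x-y)$ for $0\le j\le\ell+m$ and $0<t<T_*$;
\item[{\rm(b)}] $K_t*K_s\le CK_{t+s}$ for $t,s>0$;
\item[{\rm(c)}] $\|K_t*g\|_\infty\le C[g]_{t^{1/d}}$ for $t>0$ and $g\in\uloc$.
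\end{itemize}
If $\theta<2$, the same holds with $K_t(x)$ replaced by $P_\theta(x,t^{\theta/d})$,
where $P_\theta$ is the fundamental solution of $\partial_t+(-\Delta)^{\theta/2}$.
\end{theorem}

Let $n\in\{0,\dots,m\}$. The structure condition on $F$ is that of \cite{IKO2}.
\begin{itemize}
\item[(F$_n$)] $F$ is continuous, and there are $J\subset\{n,\dots,m\}$, numbers $p_j>0$ with $p:=\sum_{j\in J}p_j>1$, and $A>-1$ such that
\[
|F(x,t,z_0,\dots,z_m)|\le t^A\prod_{j\in J}|z_j|^{p_j}.
\]
The number $\mu:=1+A-\frac1d\bigl(n+\ell+\sum_{j\in J}(j-n)p_j\bigr)$ is nonnegative, and it is positive if $n=\ell=0$.
\end{itemize}
Set $r:=N(p-1)/(d\mu)\in(0,\infty]$; this is the exponent $r_n$ of \cite{IKO2}. There are four cases:
\[
\begin{array}{ll}
{\rm(A)}\quad n+\ell>0;&{\rm(B)}\quad n=\ell=0,\ r<1;\\[3pt]
{\rm(C)}\quad n=\ell=0,\ r>1;\qquad&{\rm(D)}\quad n=\ell=0,\ r=1.
\end{array}
\]
The hypotheses on the data involve only $\nabla^n\phi$, so the kernel must not detect polynomials of lower degree:
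\begin{itemize}
\item[(P$_n$)] $\int_{\R^N}\nabla_x^jG(x,y,t)P(y)\,dy=0$ for $n\le j\le m$ and all polynomials $P$ of degree less than $n$.
\end{itemize}
This condition is empty for $n=0$. By integration by parts, it holds for every kernel of the form $G(x-y,t)$ that satisfies (G).

We now state the existence theorems. Throughout, $\phi\in\uloc\cap W^{n,1}_{\rm loc}(\R^N)$.
For $n=0$ this is already implied by the smallness conditions below.

\begin{theorem}\label{T2}
Assume {\rm(G)}, {\rm(F$_n$)}, and {\rm(P$_n$)}.
Let $q=1$ in cases {\rm(A)} and {\rm(B)}, and let $q>1$ be arbitrary in case {\rm(C)}.
There is $\gamma>0$, independent of $T\in(0,T_*]$ and $\phi$, such that, if
\begin{equation}\label{hyp}
\sigma^{\frac Nr}\bigl[|\nabla^n\phi|^q\bigr]_\sigma^{1/q}\le\gamma,\qquad 0<\sigma<T^{\frac1d},
\end{equation}
then {\rm(I)} has a solution $u$ in $\R^N\times[0,T)$ with
\begin{equation}\label{concl}
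|\nabla^ju(x,t)|\le
\begin{cases}
CT^{-\frac Nd(\frac1r-1)}\,t^{-\frac Nd-\frac{j-n}d}&\text{if }r<1,\\[2pt]
Ct^{-\frac N{dr}-\frac{j-n}d}&\text{if }r\ge1,
\end{cases}
\qquad n\le j\le m.
\end{equation}
\end{theorem}

If $r<1$, the left side of \eqref{hyp} is nondecreasing in $\sigma$.
For finite $T$, condition \eqref{hyp} is then equivalent to the same inequality at the single radius $\sigma=T^{1/d}$.

\begin{theorem}\label{T3}
Assume {\rm(G)} and {\rm(F$_0$)} in case {\rm(D)}. For $\beta>0$, set
\[
\Phi(s):=s\log^\beta(e+s),\qquad \rho(s):=s^{-N}\log^{-\frac1{p-1}}(e+s^{-1}).
\]
There is $\gamma>0$, independent of the finite time $T\in(0,T_*]$ and of $\phi$, such that, if
\begin{equation}\label{hypD}
\bigl[\Phi(T^{\frac Nd}|\phi|)\bigr]_\sigma\le\Phi\bigl(\gamma\rho(\sigma T^{-\frac1d})\bigr),\qquad 0<\sigma<T^{\frac1d},
\end{equation}
then {\rm(I)} has a solution $u$ in $\R^N\times[0,T)$ with
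\begin{equation}\label{conclD}
|\nabla^ju(x,t)|\le Ct^{-\frac{N+j}d}\log^{-\frac1{p-1}}(2T/t),\qquad 0\le j\le m.
\end{equation}
\end{theorem}

\begin{corollary}\label{Cor}
{\rm(a)} In Theorem~\ref{T2}, let $T_*=\infty$ and $r\ge1$.
If $\|\nabla^n\phi\|_{\mathcal M_{r,q}}$ is small, then {\rm(I)} has a global solution satisfying \eqref{concl}.

{\rm(b)} The conclusion of Theorem~\ref{T3} holds whenever the quantity
\[
\sup_{x\in\R^N}\int_{B(x,T^{1/d})}|\phi|\log^{\frac1{p-1}}(e+T^{\frac Nd}|\phi|)\,dy
\]
is below a positive constant independent of $T$.
\end{corollary}

\begin{remark}\label{Rem}
These are Theorems~1.2--1.5 and Corollaries~1.1--1.3 of \cite{IKO2}.
Two assumptions made there are not needed: the semigroup property of $G$, and $n+\ell<d(1+A)$ in case (A).
Three points in the printed statements require correction, as the examples in Section~6 show.
\begin{itemize}
\item[(i)] Condition (P$_n$) is not listed in \cite[Theorem~1.2]{IKO2}.
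It is used implicitly in \cite[(3.12)]{IKO2}, where $n$ derivatives are moved from $G$ to $\phi$.
It is necessary for the conclusion, so Theorem~\ref{T2} covers every kernel for which that conclusion holds.
\item[(ii)] In case (B), the factor $T^{-\frac Nd(\frac1r-1)}$ appears in \cite[(5.11)]{IKO2} but not in \cite[Theorem~1.3]{IKO2}.
It may be dropped for $T\ge1$, but not as $T\to0$.
\item[(iii)] In \cite[(1.13)]{IKO2} the power of the logarithm is $-N/d$.
In case (D) we have $1/(p-1)=N/(d\mu)$, so \eqref{conclD} implies that estimate if $\mu\le1$, and in particular if $A\le0$.
For $\mu>1$ that estimate can fail.
\end{itemize}
\end{remark}

The idea of the proof is to take the nonlinear term $f=F(\cdot,u,\dots,\nabla^mu)$ as the unknown.
We find one function $H$ such that the bound $|f|\le H$ reproduces itself under (I).
The set $\{|f|\le H\}$ is weak-$*$ compact, and each value $\nabla^ju(x,t)$ is obtained by integrating $f/H$ against a fixed $L^1$ function.
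Hence weak convergence of $f$ gives pointwise convergence of $\nabla^ju$, and this is all that a continuous $F$ requires.

The form of $H$ comes from \cite[Section~3]{RS}, and its logarithmic version from \cite{HI}.
Its use with a majorant kernel is due to \cite{IKO1,IKO2}.
The proof of Theorem~\ref{T1}(b) is the 3P argument of Bogdan and Jakubowski \cite{BJ}.
The time delay in Section~3 is Tonelli's device for Volterra equations \cite{T},
and weak limits of dominated right-hand sides are familiar from differential inclusions \cite{AC}.
What is new here is the combination of these devices in Proposition~\ref{P},
which replaces the whole regularization and regularity scheme of \cite{IKO2} and treats the four cases together, without convexity.

Section~2 contains the linear estimates and Section~3 the existence criterion.
In Sections~4 and~5 we check the criterion for a power and for a logarithm.
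Section~6 gives the examples announced in Remark~\ref{Rem}.

\section{Proof of Theorem~\ref{T1}}

\begin{proof}[Proof of Theorem~\ref{T1}]
Assertion (a) is immediate from (G).
We have $K_t(x)=t^{\theta/d}(t^{1/d}+|x|)^{-N-\theta}$, and $\|K_t\|_1$ is finite and independent of $t$.
At least one of the numbers $t^{1/d}+|x-y|$ and $s^{1/d}+|y|$ exceeds $C^{-1}((t+s)^{1/d}+|x|)$.
Thus the smaller of $K_t(x-y)$ and $K_s(y)$ is at most $CK_{t+s}(x)$, and
\[
K_t(x-y)K_s(y)\le CK_{t+s}(x)\bigl(K_t(x-y)+K_s(y)\bigr).
\]
Integration in $y$ gives (b).

Let $B=B(0,t^{1/d})$. Since $K_t(x)\le CK_t(x-z)$ for $z\in B$, we have $K_t\le CK_t*(\mathbf 1_B/|B|)$. This gives (c).

The last assertion follows from the classical estimate
$P_\theta(x,t)\asymp t^{-N/\theta}(1+t^{-1/\theta}|x|)^{-N-\theta}$ (see \cite{BG,BJ}),
which says that $P_\theta(x,t^{\theta/d})\asymp K_t(x)$. It is not used below.
\end{proof}

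From now on $\theta=L$. By dominated convergence and Theorem~\ref{T1}, the functions $\nabla^jS(t)\phi$ are continuous in $(x,t)$, and
\begin{equation}\label{lin0}
\|\nabla^jS(t)\phi\|_\infty\le Ct^{-\frac jd}[\phi]_{t^{1/d}},\qquad 0\le j\le m.
\end{equation}

\begin{lemma}\label{L}
Under {\rm(G)} and {\rm(P$_n$)}, we have $|\nabla^jS(t)\phi|\le Ct^{-\frac{j-n}d}K_t*|\nabla^n\phi|$ for $n\le j\le m$.
\end{lemma}

\begin{proof}
For $n=0$ this is Theorem~\ref{T1}(a). Let $n\ge1$, let $\psi:=|\nabla^n\phi|$,
and let $P_z$ be the Taylor polynomial of $\phi$ of degree $n-1$ at $z$.
Taylor's formula, extended to $W^{n,1}_{\rm loc}$ by mollification, gives
\[
|\phi(y)-P_z(y)|\le C|y-z|^n\int_0^1\psi(\xi y+(1-\xi)z)\,d\xi\qquad\text{for a.e. }(y,z).
\]
By (P$_n$), we may replace $\phi$ by $\phi-P_z$ in $\nabla^jS(t)\phi$. We average over $z\in B(x,t^{1/d})$.
For such $z$, condition (G) gives $|\nabla_x^jG(x,y,t)||y-z|^n\le Ct^{-(j-n)/d}K_t(x-y)$, and also $t^{-N/d}\le CK_t(x-z)$. Therefore
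\begin{align*}
t^{\frac{j-n}d}|\nabla^jS(t)\phi(x)|
&\le C\int_0^1\!\iint K_t(x-y)K_t(x-z)\,\psi(\xi y+(1-\xi)z)\,dy\,dz\,d\xi\\
&=C\int_0^1\bigl(K_{\xi^dt}*K_{(1-\xi)^dt}*\psi\bigr)(x)\,d\xi\le C(K_t*\psi)(x).
\end{align*}
The last step uses Theorem~\ref{T1}(b) and $\xi^d+(1-\xi)^d\asymp1$.
\end{proof}

\section{An existence criterion}

Set
\[
\kappa:=\frac{n+\ell}d,\qquad\delta:=\frac{\ell+m}d<1,\qquad
\Gamma:=\sum_{|\alpha|=\ell}a_\alpha\partial_x^\alpha G,\qquad
\mathcal F[u]:=F(\cdot,\cdot,u,\dots,\nabla^mu).
\]
Theorem~\ref{T1}(a) gives, for $0<s<t<T_*$ and $0\le j\le m$,
\begin{equation}\label{Gam}
|\nabla_x^j\Gamma(x,y,t-s)|\le Ct^{-\frac{j-n}d-\kappa}\Bigl(1-\frac st\Bigr)^{-\delta}K_{t-s}(x-y).
\end{equation}
By (F$_n$) and the definition of $\mu$,
\begin{equation}\label{F}
|\nabla^ju|\le t^{-\frac{j-n}d}W\quad(n\le j\le m)\qquad\Longrightarrow\qquad|\mathcal F[u]|\le t^{\mu+\kappa-1}W^p.
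\end{equation}

\begin{proposition}\label{P}
Assume {\rm(G)}, {\rm(F$_n$)}, and {\rm(P$_n$)}. There are constants $\epsilon,M>0$ with the following property.
Let $T\in(0,T_*]$, and let $\Psi(z)=z\omega(z)$, where $\omega$ is continuous and nondecreasing on $[0,\infty)$ and positive on $(0,\infty)$.
Suppose that $\lambda$ and $h$ are positive continuous functions such that, for $0<t<T$,
\begin{gather}
\bigl[\Psi(|\nabla^n\phi|)\bigr]_{t^{1/d}}\le\Psi(\lambda(t)),\label{c1}\\
t^{\mu+\kappa-1}z^p\le h(t)\Psi(z)\quad\text{for }0\le z\le\lambda(t),\label{c2}\\
\omega(\lambda(t))\int_0^t\Bigl(1-\frac st\Bigr)^{-\delta}h(s)\,ds\le\epsilon t^\kappa.\label{c3}
\end{gather}
Then there is a function $u$ satisfying {\rm(I)} in $\R^N\times(0,T)$ such that $u,\dots,\nabla^mu$ are continuous and
\begin{align}
|\nabla^ju|&\le Mt^{-\frac{j-n}d}\lambda(t),&&n\le j\le m,\label{e1}\\
|\nabla^j(u-S(t)\phi)|&\le t^{-\frac{j-n}d}\lambda(t),&&0\le j\le m.\label{e2}
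\end{align}
\end{proposition}

\begin{proof}
Let $\psi:=|\nabla^n\phi|$. If $\psi=0$ a.e., then $u=S(t)\phi$ will do, by Lemma~\ref{L} and \eqref{F}. Assume otherwise.

\smallskip\noindent\emph{Step 1: the bound $H$.}
Let $C_1$ be the constant in Theorem~\ref{T1}(c), and set
\[
Z(\cdot,t):=C_1^{-1}K_t*\Psi(\psi),\qquad U:=\Psi^{-1}(Z).
\]
Then $0<U\le\lambda(t)$ by \eqref{c1}.
Since $\omega$ is nondecreasing, $\psi\le c+\Psi(\psi)/\omega(c)$ for every constant $c>0$.
We convolve with $K_t$ and take $c=U(x,t)$ to get $K_t*\psi\le(\|K_1\|_1+C_1)U$. By Lemma~\ref{L},
\begin{equation}\label{s1}
|\nabla^jS(t)\phi|\le C_2t^{-\frac{j-n}d}U,\qquad n\le j\le m.
\end{equation}
Set $M:=C_2+1$ and $H(x,t):=M^ph(t)Z(x,t)$. Theorem~\ref{T1}(b) gives
\begin{equation}\label{KH}
K_{t-s}*H(\cdot,s)\le CM^ph(s)Z(\cdot,t),\qquad 0<s<t,
\end{equation}
and $Z=U\omega(U)\le U\omega(\lambda(t))$. Hence, by \eqref{Gam} and \eqref{c3},
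\begin{equation}\label{s2}
\int_0^t\!\int_{\R^N}|\nabla_x^j\Gamma(x,y,t-s)|H(y,s)\,dy\,ds
\le C_3M^p\epsilon\,t^{-\frac{j-n}d}U(x,t),\qquad 0\le j\le m.
\end{equation}
We choose $\epsilon:=(C_3M^p)^{-1}$. Neither $M$ nor $\epsilon$ depends on $T$, $\phi$, $\omega$, $\lambda$, or $h$.

\smallskip\noindent\emph{Step 2: the bound reproduces itself.}
For $\eta\ge0$ and measurable $f$ with $|f|\le H$, set
\[
u_{f,\eta}(x,t):=[S(t)\phi](x)+\int_0^{(t-\eta)_+}\!\!\int_{\R^N}\Gamma(x,y,t-s)f(y,s)\,dy\,ds.
\]
The $x$-derivatives of $u_{f,\eta}$ up to order $m$ are continuous and may be taken under the integral sign.
To see this, let $(x,t)$ range over a compact set on which $t\le t_1<T$.
For $\eta>0$ the differentiated integrands are dominated by a multiple of $K_{t_1-s}(y)H(y,s)$,
which is integrable over $\R^N\times(0,t_1)$ by \eqref{KH} and \eqref{c3}.
As $\eta\to0$, the differentiated integrals over $t-\eta<s<t$ are uniformly $O(\eta^{1-\delta})$,
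by \eqref{Gam} and the bound $H\le M^ph\Psi(\lambda)$. This gives the claim for $\eta=0$ as well.

By \eqref{s1} and \eqref{s2}, we have $|\nabla^ju_{f,\eta}|\le Mt^{-(j-n)/d}U$ for $n\le j\le m$,
and $u_{f,\eta}$ satisfies \eqref{e1} and \eqref{e2}. Now \eqref{F} and \eqref{c2} yield
\begin{equation}\label{inv}
|\mathcal F[u_{f,\eta}]|\le t^{\mu+\kappa-1}(MU)^p\le M^ph(t)\Psi(U)=H.
\end{equation}

\smallskip\noindent\emph{Step 3: the solution.}
For $\eta>0$, the function $u_{f,\eta}(\cdot,t)$ depends only on the values of $f$ before time $t-\eta$.
So the identity $f=\mathcal F[u_{f,\eta}]$ defines $f$ successively on the strips $i\eta<t\le(i+1)\eta$, $i=0,1,\dots$,
and \eqref{inv} keeps $|f|\le H$.
Let $f_k$ be this function for $\eta=1/k$, and let $u_k:=u_{f_k,1/k}$.

Along a subsequence, $f_k/H\to f/H$ weakly-$*$ in $L^\infty(\R^N\times(0,T))$ for some $f$ with $|f|\le H$.
Set $u:=u_{f,0}$ and fix $(x,t)$.
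By \eqref{s2}, the functions $\nabla_x^j\Gamma(x,y,t-s)H(y,s)\mathbf 1_{\{s<t-1/k\}}$ of $(y,s)$ converge in $L^1$ as $k\to\infty$.
Pairing them with $f_k/H$, we obtain
\[
\nabla^ju_k(x,t)\to\nabla^ju(x,t),\qquad 0\le j\le m.
\]
Since $F$ is continuous, $f_k/H=\mathcal F[u_k]/H\to\mathcal F[u]/H$ pointwise and boundedly, hence weakly-$*$.
Thus $f=\mathcal F[u]$ a.e., and $u$ satisfies (I) at every point.
\end{proof}

\section{Proof of Theorem~\ref{T2}}

By H\"older's inequality we may assume that $q\le p$.
If $r<1$ and $T=\infty$, then \eqref{hyp} forces $\nabla^n\phi=0$,
and $u=S(t)\phi$ is the required solution by Lemma~\ref{L} and \eqref{lin0}.
Otherwise set $\nu:=N/(dr)=\mu/(p-1)$ and $b:=\min\{\nu,N/d\}$, and take
\[
\Psi(z):=z^q,\qquad\lambda(t):=\gamma T^{b-\nu}t^{-b}\le\gamma t^{-\nu},\qquad
h(t):=t^{\mu+\kappa-1}\lambda(t)^{p-q},
\]
where $T^0:=1$ also for $T=\infty$.
Condition \eqref{c1} is \eqref{hyp} if $r\ge1$. If $r<1$, it follows from $[g]_{t^{1/d}}\le(T/t)^{N/d}[g]_{T^{1/d}}$.
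Condition \eqref{c2} is clear. The left side of \eqref{c3} equals
\[
t^{\kappa}\,t^\mu\lambda(t)^{p-1}\int_0^1(1-\xi)^{-\delta}\xi^{\zeta-1}\,d\xi,
\qquad\zeta:=\kappa+(\nu-b)(p-1)+b(q-1).
\]
The three terms of $\zeta$ are nonnegative.
The first is positive in case (A), the second in case (B), and the third in case (C).
So the integral is finite. Since $t^\mu\lambda(t)^{p-1}\le\gamma^{p-1}$, condition \eqref{c3} holds for small $\gamma$.
Proposition~\ref{P} gives $u$, and \eqref{e1} is \eqref{concl}.
This completes the proof if $n=0$.

\medskip
For $n\ge1$, Definition~\ref{def} also asks that $\nabla^ju$ be bounded in $\R^N\times(\tau,T)$ for $j<n$.
This follows from \eqref{lin0} and \eqref{e2}, unless $T=\infty$ and $\nu<n/d$.
In that remaining case, which is not discussed in \cite{IKO2}, we improve the decay of
\[
w(t):=\max_{n\le j\le m}t^{\frac{j-n}d}\|\nabla^ju(t)\|_\infty\le M\gamma t^{-\nu}.
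\]
By \eqref{Gam} and \eqref{F}, for $0\le j\le m$,
\begin{equation}\label{w}
t^{\frac{j-n}d}\|\nabla^j(u(t)-S(t)\phi)\|_\infty
\le C\int_0^t\Bigl(1-\frac st\Bigr)^{-\delta}\Bigl(\frac st\Bigr)^{\kappa}s^\mu w(s)^p\,\frac{ds}s.
\end{equation}
Since $\mu<(p-1)n/d$, we can fix $b_*\in(\nu,n/d)$ with $b_*p>\mu+n/d$.
The function $Q(t):=\sup_{0<s\le t}s^{b_*}w(s)$ is finite.
As $b_*<\kappa$, the right side of \eqref{w} is at most $C\gamma^{p-1}Q(t)t^{-b_*}$.
For $j\ge n$ we also have $t^{(j-n)/d}\|\nabla^jS(t)\phi\|_\infty\le C_\phi t^{-b_*}$,
by \eqref{s1} for $t\le1$ and by \eqref{lin0} for $t\ge1$. Here $C_\phi$ may depend on $\phi$.
Hence $Q\le C_\phi+C\gamma^{p-1}Q$, and $Q$ is bounded if $\gamma$ is small. It follows that
\[
s^{\frac nd+\mu}w(s)^p\le C_\phi\min\bigl\{s^{\frac nd-\nu},\,s^{\frac nd+\mu-b_*p}\bigr\}.
\]
The right side is bounded and integrable over $(0,\infty)$ with respect to $ds/s$.
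Since $\kappa\ge n/d$, inequality \eqref{w} now gives $\|\nabla^j(u(t)-S(t)\phi)\|_\infty\le C_\phi t^{-j/d}$ for $0\le j\le m$.
Together with \eqref{lin0}, this is the required bound. \qed

\section{Proof of Theorem~\ref{T3}}

\begin{proof}[Proof of Theorem~\ref{T3}]
Here $\kappa=0$ and $\mu=(p-1)\nu$ with $\nu=N/d$.
Set $\Lambda(t):=\log(2T/t)$ and $\varrho(t):=\rho((t/T)^{1/d})$. For $0<t<T$ we have
\begin{equation}\label{rho}
\varrho\asymp(T/t)^\nu\Lambda^{-\frac1{p-1}},\qquad\log(e+\varrho)\asymp\Lambda.
\end{equation}
Let $\gamma\le1$, and take
\[
\omega(z):=\log^\beta(e+T^\nu z),\qquad\lambda(t):=\gamma T^{-\nu}\varrho(t).
\]
Then \eqref{c1} is \eqref{hypD}. For $0<y\le\varrho$,
\begin{equation}\label{log}
\log(e+\varrho)\le\log(e+y)+\log(\varrho/y)\le C(\varrho/y)^{\frac{p-1}{2\beta}}\log(e+y).
\end{equation}
Let $0<z\le\lambda(t)$ and $y:=T^\nu z\le\gamma\varrho$. By \eqref{log} and \eqref{rho},
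\[
\frac{t^{\mu-1}z^p}{\Psi(z)}=\frac1t\Bigl(\frac tT\Bigr)^\mu\frac{y^{p-1}}{\log^\beta(e+y)}
\le\frac{C\gamma^{\frac{p-1}2}}t\Bigl(\frac tT\Bigr)^\mu\frac{\varrho^{p-1}}{\log^\beta(e+\varrho)}
\le\frac{C\gamma^{\frac{p-1}2}}{t\Lambda(t)^{1+\beta}}=:h(t).
\]
This is \eqref{c2}. Splitting the integral at $s=t/2$, we find
\[
\int_0^t\Bigl(1-\frac st\Bigr)^{-\delta}\frac{ds}{s\Lambda(s)^{1+\beta}}
\le C\Lambda(t)^{-\beta}+C\Lambda(t)^{-1-\beta}\le C\Lambda(t)^{-\beta}.
\]
Since $\omega(\lambda(t))\le C\Lambda(t)^\beta$, condition \eqref{c3} holds for small $\gamma$.
Proposition~\ref{P} gives a solution, and \eqref{e1} and \eqref{rho} give \eqref{conclD}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
Assertion (a) is Theorem~\ref{T2} with $T=\infty$.
For (b), take $\beta=1/(p-1)$ and let $\gamma$ be the constant of Theorem~\ref{T3}.
By \eqref{rho} and \eqref{log}, we have $\Phi(\gamma\varrho(t))\ge C^{-1}(T/t)^\nu$.
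If $I$ denotes the supremum in (b), then $[\Phi(T^\nu|\phi|)]_{t^{1/d}}\le CI(T/t)^\nu$.
So \eqref{hypD} holds when $I$ is small.
\end{proof}

\section{Examples}

We justify the three corrections in Remark~\ref{Rem}.
In each example $F=0$, which satisfies the growth bound in (F$_n$) for any choice of exponents.
The only solution is then $u=S(t)\phi$. Let $E(x,t)$ denote the Gauss kernel.

\begin{example}[Necessity of (P$_n$)]
Let $n\ge1$, and suppose that the conclusion of Theorem~\ref{T2} holds for $G$.
Fix a finite $T\le T_*$, a polynomial $P$ of degree less than $n$, and $\chi\in C_c^\infty(\R^N)$ equal to $1$ near $0$.
For each $k>0$, the datum $\phi=kP\chi(\cdot/R)$ satisfies \eqref{hyp} for large $R$, because $\|\nabla^n\phi\|_\infty\to0$ as $R\to\infty$.
Letting $R\to\infty$ in \eqref{concl}, and then $k\to\infty$, we obtain (P$_n$) for $t<T$.

Condition (P$_n$) does not follow from the hypotheses of \cite{IKO2}. Let $N=m=n=1$, $\ell=0$, $d=2$, and
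\[
G(x,y,t):=e^{-t}\,\frac{2+\sin y}{2+\sin x}\,E(x-y,t).
\]
This kernel satisfies (G) with $T_*=\infty$ and has the semigroup property.
The datum $\phi=1$ satisfies \eqref{hyp} for all $\gamma$ and $T$, but
\[
S(t)1=e^{-t}\,\frac{2+e^{-t}\sin x}{2+\sin x}
\]
is not constant in $x$. With $J=\{1\}$, $A=0$, and $p=3/2$ we have $r=1/2$,
and \eqref{concl} with $T\to\infty$ would force $\partial_xS(t)1=0$.
\end{example}

\begin{example}[The factor in case (B)]
Let $G=E(x-y,t)$ and $d=2$. The constant datum $\phi=\gamma T^{-N/(2r)}$ satisfies \eqref{hyp}, and $u=\phi$.
A bound $|u|\le Ct^{-N/2}$ for $0<t<T$ therefore requires $C\ge\gamma T^{-\frac N2(\frac1r-1)}$.
\end{example}

\begin{example}[The logarithm in case (D)]
Let $G=E(x-y,t)$, $d=2$, $m=0$, $A>0$, and $p=1+2(1+A)/N$. Then $r=1$ and $1/(p-1)<N/2$.
Take $T=1$ and $\beta<1/(p-1)$. Let $\phi(x)=c|x|^{-N}|\log|x||^{-1-\frac1{p-1}}$ in a small ball about $0$,
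in which this function is radially decreasing, and let $\phi=0$ elsewhere. For $0<c<1$ and $0<\sigma<1$,
\[
[\Phi(\phi)]_\sigma\le Cc\,\sigma^{-N}\log^{\beta-\frac1{p-1}}(e+\sigma^{-1}),
\]
so \eqref{hypD} holds if $c$ is small. On the other hand, for small $t$,
\[
u(0,t)\ge C^{-1}t^{-\frac N2}\int_{B(0,\sqrt t)}\phi\,dy\ge C^{-1}c\,t^{-\frac N2}|\log t|^{-\frac1{p-1}}.
\]
Thus the power $-1/(p-1)$ in \eqref{conclD} cannot be replaced by $-N/d$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AC} J.-P. Aubin and A. Cellina, \emph{Differential Inclusions}, Springer, Berlin, 1984.

\bibitem{BP} P. Baras and M. Pierre, Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{2} (1985), 185--212.

\bibitem{BG} R. M. Blumenthal and R. K. Getoor, Some theorems on stable processes,
Trans. Amer. Math. Soc. \textbf{95} (1960), 263--273.

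\bibitem{BJ} K. Bogdan and T. Jakubowski, Estimates of heat kernel of fractional Laplacian perturbed by gradient operators,
Comm. Math. Phys. \textbf{271} (2007), 179--198.

\bibitem{DP} G. Y. Diebou and N. C. Phuc, Optimal global well-posedness for semilinear heat equations, arXiv:2610.27365.

\bibitem{GP} V. A. Galaktionov and S. I. Pohozaev, Existence and blow-up for higher-order semilinear parabolic equations: majorizing order-preserving operators,
Indiana Univ. Math. J. \textbf{51} (2002), 1321--1338.

\bibitem{HI} K. Hisa and K. Ishige, Existence of solutions for a fractional semilinear parabolic equation with singular initial data,
Nonlinear Anal. \textbf{175} (2018), 108--132.

\bibitem{IKO1} K. Ishige, T. Kawakami, and S. Okabe, Existence of solutions for a higher-order semilinear parabolic equation with singular initial data,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{37} (2020), 1185--1209.

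\bibitem{IKO2} K. Ishige, T. Kawakami, and S. Okabe, Existence of solutions to nonlinear parabolic equations via majorant integral kernel, arXiv:2101.06581.

\bibitem{KY} H. Kozono and M. Yamazaki, Semilinear heat equations and the Navier--Stokes equation with distributions in new function spaces as initial data,
Comm. Partial Differential Equations \textbf{19} (1994), 959--1014.

\bibitem{RS} J. C. Robinson and M. Sier\.z\k{e}ga, Supersolutions for a class of semilinear heat equations,
Rev. Mat. Complut. \textbf{26} (2013), 341--360; arXiv:1111.0258.

\bibitem{T} L. Tonelli, Sulle equazioni funzionali del tipo di Volterra, Bull. Calcutta Math. Soc. \textbf{20} (1928), 31--48.

\bibitem{W} F. B. Weissler, Local existence and nonexistence for semilinear parabolic equations in $L^p$,
Indiana Univ. Math. J. \textbf{29} (1980), 79--102.

\bibitem{Z} E. Zhanpeisov, Existence of solutions to fractional semilinear parabolic equations in Besov--Morrey spaces, arXiv:2301.04263.

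\end{thebibliography}

\end{document}
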